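# A TWO-STEP RECURSION FOR REIFENBERG PARAMETERIZATIONS

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une démonstration courte du théorème de David et Toro qui associe à toute collection cohérente de boules et de plans un homéomorphisme bi-höldérien de $\mathbb R^n$, bi-lipschitzien lorsque les variations des plans sont de carré sommable. Cet homéomorphisme est une composée infinie de difféomorphismes de $\mathbb R^n$, définis par une récurrence explicite.

**Abstract.** David and Toro associate to every coherent collection of balls and planes a bi-Hölder homeomorphism of $\mathbb R^n$, which is bi-Lipschitz when the variations of the planes are square summable. We give a short proof of this theorem in its full generality. The homeomorphism is an infinite composition of diffeomorphisms of $\mathbb R^n$, each obtained from the preceding one by an explicit formula. We deduce the parameterization theorems for flat sets and for sets with holes, including the criterion in terms of the Jones numbers $\beta_1$.

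## 1. Introduction

The purpose of this paper is to give a short, self-contained proof of the parameterization theorem of David and Toro [DT, Theorems 2.15 and 2.23]. Its statement needs some notation and is postponed to Section 2. We begin with its main consequences, the first of which is Reifenberg's topological disk theorem.

Fix integers $0<d<n$. A *plane* is an affine $d$-plane of $\mathbb R^n$, balls are open, and $r_k=10^{-k}$. The constants $C$ depend only on $n$, and $\varepsilon>0$ is always assumed small enough, depending only on $n$. We write

$$d_{x,r}(E,F)=\frac1r\max\Big\{\sup_{y\in E\cap B(x,r)}\operatorname{dist}(y,F),\ \sup_{y\in F\cap B(x,r)}\operatorname{dist}(y,E)\Big\}.\tag{1.1}$$

**Theorem 1.2** ([R]; [DT, Theorem 1.1]). *Let $E\subset\mathbb R^n$ be closed, with $0\in E$. Suppose that to each $x\in E\cap B(0,10)$ and $r\in(0,10]$ corresponds a plane $P(x,r)\ni x$ with $d_{x,r}(E,P(x,r))\le\varepsilon$. Then some homeomorphism $g$ of $\mathbb R^n$ satisfies*

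$$|g(z)-z|\le C\varepsilon\quad\text{for }z\in\mathbb R^n,\tag{1.3}$$

$$(1-C\varepsilon)|z-z'|^{1+C\varepsilon}\le|g(z)-g(z')|\le(1+C\varepsilon)|z-z'|^{1-C\varepsilon}\quad\text{for }|z-z'|\le1,\tag{1.4}$$

*and $E\cap B(0,1)=g(P(0,10))\cap B(0,1)$.*

A set with holes does not determine its approximating planes, so their compatibility becomes a hypothesis.

**Theorem 1.5** ([DT, Theorem 1.10]). *Let $E\subset B(0,1)$ be closed, with $0\in E$. Let planes $P(x,r_k)\ni x$ be given for $x\in E$ and $k\ge-1$. Suppose that for $k\ge0$ and $x,y\in E$ with $|x-y|\le100r_k$,*

$$d_{x,r_k}(P(x,r_k),P(x,r_{k-1}))\le\varepsilon,\qquad d_{x,100r_k}(P(x,r_k),P(y,r_k))\le\varepsilon.\tag{1.6}$$

*Then $E\subset\Sigma=g(P(0,10))$ for a homeomorphism $g$ of $\mathbb R^n$ that satisfies (1.3) and (1.4), and for all $r>0$,*

$$\text{each }x\in\Sigma\text{ lies on a plane }P\text{ with }d_{x,r}(\Sigma,P)\le C\varepsilon.\tag{1.7}$$

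Both theorems have bi-Lipschitz versions. For a plane $P$ and $1\le q<\infty$, set

$$b_q(x,r,P)=\Big(r^{-d}\int_{E\cap B(x,r)}\frac{\operatorname{dist}(y,P)^q}{r^q}\,dH^d(y)\Big)^{1/q},\qquad b_\infty(x,r,P)=\sup_{y\in E\cap B(x,r)}\frac{\operatorname{dist}(y,P)}r,\tag{1.8}$$

and let $\beta_q(x,r)$ be the infimum of $b_q(x,r,P)$ over all planes.

**Theorem 1.9** ([DT, Theorems 1.13 and 1.18], for $q=\infty$ and $q=1$). *Let $E$ be as in Theorem 1.2 and let $1\le q\le\infty$. If $\sum_{k\ge0}\beta_q(x,r_k)^2\le M$ on $E\cap B(0,10)$, then $g$ can be chosen so that*

$$K^{-1}|z-z'|\le|g(z)-g(z')|\le K|z-z'|\quad\text{for }z,z'\in\mathbb R^n,\qquad K=e^{C(M+\varepsilon)}.\tag{1.10}$$

**Theorem 1.11** ([DT, Theorem 1.21]). *Let $E$ be as in Theorem 1.5, and set*

$$\alpha_k(x)=d_{x,r_k}(P(x,r_k),P(x,r_{k-1}))+\sup_{y\in E\cap B(x,r_{k+2})}d_{x,10r_k}(P(x,r_k),P(y,r_k)).$$

*If $\sum_{k\ge0}\alpha_k(x)^2\le M$ on $E$, then $g$ can be chosen to satisfy (1.10).*

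Here is how our proof differs from the known one. Reifenberg's construction starts from a smooth surface $\Sigma_0$ and sets $\Sigma_{k+1}=\sigma_k(\Sigma_k)$, where $\sigma_k$ is an average of projections on the planes of scale $r_k$. The $\sigma_k$ collapse the normal directions, so they are not $C^1$-close to the identity of $\mathbb R^n$. David and Toro therefore work in two stages. In Sections 5–8 of [DT] they describe the $\Sigma_k$ as Lipschitz graphs, by an induction with seven constants and a degree argument, and estimate the limit mapping on $\Sigma_0$. In Sections 9–11 they bound the curvature of the $\Sigma_k$, build fields of isometries along them, use these to extend the mapping to $\mathbb R^n$, and prove the Hölder and Lipschitz estimates again for the extension.

We replace both stages with one formula. The vector field $\sigma_k\circ\sigma_{k-1}-\sigma_{k-1}$ is small, together with its derivatives, on a full neighborhood of the planes, because $\sigma_{k-1}$ has already collapsed the normal directions. Call it $u_k$, after a cut-off. We take $g(z)=\lim z_k$, where $z_0=z$, $z_1=z+u_0(z)$, and

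$$z_{k+1}=z_k+u_k(z_{k-1})-Du_k(z_{k-1})^{\ast}\,\big[z_k-\sigma_{k-1}(z_{k-1})\big].\tag{1.12}$$

The star denotes the transpose. When $z\in\Sigma_0$ the bracket vanishes, and we recover $z_{k+1}=\sigma_k(z_k)$. But now $z_k\mapsto z_{k+1}$ is a diffeomorphism of $\mathbb R^n$ that is $C^2$-close to the identity at scale $r_k$. This alone gives the bijectivity of $g$, the Hölder estimates, and the flatness of $g(\Sigma_0)$. The last term of (1.12) makes the differential along $\Sigma_k$ equal to the identity plus a skew-symmetric matrix, up to second order. This accounts for the squares in the bi-Lipschitz conditions.

Several ingredients are borrowed. The setting and the mappings $\sigma_k$ are those of [DT]. Composing perturbations of the identity of $\mathbb R^n$ is the method of [DDT]. The closest antecedent of (1.12) is [DT, Remark 10.34], which suggests correcting such perturbations by transposed differentials. That suggestion is built on the graph description of $\Sigma_k$, and its computations are left unchecked. Our last term has the form of the Kirchhoff–Love displacement of a thin plate (see [Ci]). The gain of a square by orthogonality goes back to [J] and [To], and Section 7 follows the outline of Sections 12 and 13 of [DT]. What seems to be new is the delay of one step in (1.12), which makes the graphs unnecessary.

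Other proofs of the disk theorem are given in [Si], [HW] and [Na], and a bi-Lipschitz version in [ENV]. They parameterize the set itself and do not produce a homeomorphism of the ambient space. For coherent collections, the later accounts that we know ([Gh], [DV], and the parabolic version [HHM]) quote or adapt the construction of [DT].

The main theorems are stated in Section 2. Section 3 compares $\sigma_{k-1}$ with the projections of generation $k$. We construct $g$ in Section 4, study $g(\Sigma_0)$ in Section 5, and prove the bi-Lipschitz estimate in Section 6. Section 7 derives the four theorems above. No result of [DT] is used.

## 2. Coherent collections and the main statements

We are first given a nonempty model surface $\Sigma_0\subset\mathbb R^n$. Each $x\in\Sigma_0$ comes with a plane $P_x\ni x$ and a $C^2$ mapping $F_x$, from $P_x$ to the vector space orthogonal to $P_x$, such that

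$$|F_x|+|DF_x|+|D^2F_x|\le\varepsilon,\qquad\Sigma_0\cap B(x,200)=\{p+F_x(p):p\in P_x\}\cap B(x,200).\tag{2.1}$$

In particular $\Sigma_0$ is closed. Derivatives are measured in operator norm.

Next, for each $k\ge0$ we have a possibly empty family of points $x_{j,k}$, $j\in J_k$, with mutual distances at least $r_k$. Put $B_{j,k}=B(x_{j,k},r_k)$ and $V_k^\lambda=\bigcup_{j\in J_k}\lambda B_{j,k}$. We require that

$$\operatorname{dist}(x_{j,0},\Sigma_0)\le\varepsilon,\qquad\text{and}\qquad x_{j,k}\in V_{k-1}^2\ \text{ for }k\ge1.\tag{2.2}$$

Finally we have planes $P_{j,k}$, with $\operatorname{dist}(x_{j,k},P_{j,k})\le\varepsilon r_k$, such that

$$d_{x_{j,k},100r_k}(P_{i,k},P_{j,k})\le\varepsilon\quad\text{if }|x_{i,k}-x_{j,k}|\le100r_k,\tag{2.3}$$

$$d_{x_{j,0},100}(P_{j,0},P_x)\le\varepsilon\quad\text{if }x\in\Sigma_0\text{ and }|x_{j,0}-x|\le2,\tag{2.4}$$

$$d_{x_{i,k},20r_k}(P_{i,k},P_{j,k+1})\le\varepsilon\quad\text{if }|x_{i,k}-x_{j,k+1}|\le2r_k.\tag{2.5}$$

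**Definition 2.6.** *Such data form a coherent collection of balls and planes (CCBP).*

This is the definition of [DT], except that we do not insist that $x_{j,k}\in P_{j,k}$.

Fix any functions $\theta_{j,k}\in C_c^\infty(10B_{j,k})$ such that

$$|D^m\theta_{j,k}|\le Cr_k^{-m}\ \text{ for }0\le m\le3,\qquad\sum_{j\in J_k}\theta_{j,k}=1\ \text{ on }V_k^8.\tag{2.7}$$

The partition of unity of [DT] is one possible choice. Another is $\theta_{j,k}=\zeta_j\prod_{i<j}(1-\zeta_i)$, where $J_k$ is enumerated and $\zeta_j\in C_c^\infty(10B_{j,k})$ is a standard bump function equal to $1$ on $8B_{j,k}$. Here and below we use the bounded overlap of the balls $12B_{j,k}$, $j\in J_k$.

Let $I$ be the identity, $\pi_P$ the orthogonal projection onto a plane $P$, and $\pi_{j,k}=\pi_{P_{j,k}}$. Set

$$\sigma_k=I+\sum_{j\in J_k}\theta_{j,k}\,(\pi_{j,k}-I),\tag{2.8}$$

and then $f_0=I$, $f_{k+1}=\sigma_k\circ f_k$, and $\Sigma_k=f_k(\Sigma_0)$. Let $E_\infty$ be the set of limits of sequences $x_{j(l),k(l)}$ with $k(l)\to\infty$.

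**Theorem 2.9.** *For every CCBP there is a homeomorphism $g$ of $\mathbb R^n$ that satisfies (1.3), (1.4), and*

$$g(z)=z\quad\text{if }\operatorname{dist}(z,\Sigma_0)\ge2.\tag{2.10}$$

*The set $\Sigma=g(\Sigma_0)$ contains $E_\infty$ and satisfies (1.7) for $0<r\le1$. Moreover, for $k\ge0$ and $j\in J_k$,*

$$|g-f_k|\le C\varepsilon r_k\ \text{ on }\Sigma_0,\qquad d_{x_{j,k},10r_k}(\Sigma,P_{j,k})\le C\varepsilon.\tag{2.11}$$

For $k\ge1$ we measure the variation of the planes near a point $y$ by

$$\eta_k(y)=\sup\big\{d_{x_{i,k-1},100r_{k-1}}(P_{j,k},P_{i,k-1})\ :\ y\in10B_{j,k}\cap11B_{i,k-1}\big\},\tag{2.12}$$

where the supremum is over $j\in J_k$ and $i\in J_{k-1}$, and $\sup\emptyset=0$.

**Theorem 2.13.** *If $\sum_{k\ge1}\eta_k(f_k(z))^2\le M$ for every $z\in\Sigma_0$, then the same mapping $g$ satisfies (1.10).*

The smallness of $\varepsilon$ does not depend on $M$. Theorem 2.9 contains [DT, Theorem 2.15], with $1\pm C\varepsilon$ in place of the constants $\frac14$ and $3$. Theorem 2.13 contains [DT, Theorem 2.23], whose hypothesis ((2.24) or (8.35) there) concerns the same $f_k$ and numbers $\varepsilon_k'\ge\eta_k$. With the same partition of unity, our $g$ agrees with the mapping of [DT] on $\Sigma_0$, though in general not elsewhere.

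## 3. Distances between planes and the mappings $\sigma_k$

It is convenient to compare planes through their projections. The quantity

$$\rho_{x,r}(P,P')=r^{-1}|\pi_P(x)-\pi_{P'}(x)|+|D\pi_P-D\pi_{P'}|\tag{3.1}$$

satisfies the triangle inequality. Since $\pi_P-\pi_{P'}$ is affine,

$$d_{x,r}\le\rho_{x,r},\qquad\text{and}\qquad\rho_{x',r'}\le(1+\lambda)\rho_{x,r}\ \text{ if }\max(|x-x'|,r)\le\lambda r'.\tag{3.2}$$

The following converse is standard.

**Lemma 3.3.** *If $P$ meets $B(x,r/2)$ and $\operatorname{dist}(p,P')\le ar$ for all $p\in P\cap B(x,r)$, then $\rho_{x,r}(P,P')\le13a$.*

*Proof.* Put $L=D\pi_P$ and $L'=D\pi_{P'}$, and pick $p\in P\cap B(x,r/2)$. Apply the hypothesis to $p$ and $p+v$, where $v$ is parallel to $P$ and $|v|=r/2$. This gives $|(I-L')L|\le4a$.

Now $|(I-L')L|=(1-s^2)^{1/2}$, where $s$ is the least singular value of the $d\times d$ matrix of scalar products between orthonormal bases of the two directions. Transposing this matrix, we see that $|(I-L)L'|$ has the same value. Since $L-L'=(I-L')L-L'(I-L)$, we get $|L-L'|\le8a$. Finally $|\pi_P(p)-\pi_{P'}(p)|\le ar$, so $|\pi_P(x)-\pi_{P'}(x)|\le5ar$. $\square$

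Thus each distance $d_{x,r}$ between planes in our hypotheses is comparable to the corresponding $\rho_{x,r}$. At the cost of a constant, we may add such distances and pass to a nearby ball of comparable radius. We do so without further comment.

To start the recursion we encode $\Sigma_0$ as a generation $k=-1$. Let $\{x_{i,-1}\}$, $i\in J_{-1}$, be a maximal subset of $\Sigma_0$ with mutual distances at least $r_{-1}=10$. Define $B_{i,-1}$, $V_{-1}^\lambda$ and $\theta_{i,-1}$ as before. For $x=x_{i,-1}$, set

$$P_{i,-1}=P_x,\qquad\pi_{i,-1}=\pi_{P_x}+F_x\circ\pi_{P_x},$$

and define $\sigma_{-1}$ by (2.8). By (2.1), $\sigma_{-1}$ is of class $C^2$ and fixes every point of $\Sigma_0$. Also, $x_{j,k}\in V_{k-1}^2$ now holds for all $k\ge0$.

We claim that for $k\ge0$,

$$\rho_{x_{j,k},r_k}(P_{j,k},P_{i,k-1})\le C\varepsilon\quad\text{whenever }12B_{j,k}\text{ meets }11B_{i,k-1}.\tag{3.4}$$

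If $k\ge1$, choose $i'$ with $x_{j,k}\in2B_{i',k-1}$, and compare both planes with $P_{i',k-1}$ by (2.5) and (2.3). If $k=0$, apply (2.4) and (2.1) at a point of $\Sigma_0\cap B_{j,0}$. They show that each point of $P_{j,0}\cap B_{j,0}$ is within $C\varepsilon$ of $\Sigma_0\cap2B_{j,0}$. This last set lies in $B(x_{i,-1},200)$, hence within $\varepsilon$ of $P_{i,-1}$, and Lemma 3.3 gives (3.4). In particular, $\eta_k\le C\varepsilon$.

From here until (4.4), $m$ ranges over $0,1,2,3$ if $k\ge1$, and over $0,1,2$ if $k=0$. By (2.7) and (2.8),

$$|D^m(\sigma_{k-1}-I)|\le Cr_k^{1-m}\quad\text{on }\mathbb R^n.\tag{3.5}$$

**Lemma 3.6.** *For $k\ge0$ and $j\in J_k$, the mapping $e_{j,k}=\sigma_{k-1}-\pi_{j,k}$ satisfies*

$$|D^me_{j,k}|\le C\varepsilon\,r_k^{1-m}\quad\text{on }12B_{j,k}.\tag{3.7}$$

*If $k\ge1$, $y\in10B_{j,k}$ and $|x-y|\le r_k$, then*

$$|D^me_{j,k}(x)|\le C\eta_k(y)\,r_k^{1-m}.\tag{3.8}$$

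*Proof.* Since $12B_{j,k}\subset V_{k-1}^8$, we have on this ball

$$e_{j,k}=\sum_{i\in J_{k-1}}\theta_{i,k-1}\,(\pi_{i,k-1}-\pi_{j,k}).$$

Near a point $x\in12B_{j,k}$, only the indices with $x\in10B_{i,k-1}$ contribute, and there are at most $C$ of them. So (3.7) follows from (3.4), (2.7) and the Leibniz rule. When $k=0$, the additional term in $\pi_{i,-1}$ is controlled by (2.1). In the situation of (3.8), these indices satisfy $y\in10B_{j,k}\cap11B_{i,k-1}$, so (3.4) holds with $\eta_k(y)$ in place of $\varepsilon$. $\square$

## 4. Definition of $g$ on $\mathbb R^n$ and its Hölder properties

Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,1/2)$. For $k\ge0$, put $\chi_k(x)=\chi\big((\sigma_{k-1}(x)-x)/r_k\big)$ and

$$u_k=\chi_k\,\big(\sigma_k\circ\sigma_{k-1}-\sigma_{k-1}\big).\tag{4.1}$$

Let $Q_{j,k}=I-D\pi_{j,k}$. Then $y-\pi_{j,k}(y)=Q_{j,k}(y-p)$ for all $y\in\mathbb R^n$ and $p\in P_{j,k}$. Taking $y=\sigma_{k-1}(x)$ and $p=\pi_{j,k}(x)$, we deduce from (2.8) that

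$$u_k=-\sum_{j\in J_k}\varphi_{j,k}\,Q_{j,k}\,e_{j,k},\qquad\text{where }\ \varphi_{j,k}=\chi_k\cdot(\theta_{j,k}\circ\sigma_{k-1}).\tag{4.2}$$

For $x$ in the support of $\varphi_{j,k}$,

$$\sigma_{k-1}(x)\in10B_{j,k}\quad\text{and}\quad|\sigma_{k-1}(x)-x|<r_k,\tag{4.3}$$

so this support lies in $11B_{j,k}$. Also $|D^m\varphi_{j,k}|\le Cr_k^{-m}$ by (3.5). Hence (3.7) gives

$$|D^mu_k|\le C\varepsilon\,r_k^{1-m}\quad\text{on }\mathbb R^n.\tag{4.4}$$

Set $h_{-1}=I$ and $h_0=I+u_0$. For $k\ge1$, define $h_k$ by

$$h_k\circ h_{k-1}=h_{k-1}+u_k-(Du_k)^{\ast}\,(h_{k-1}-\sigma_{k-1}).\tag{4.5}$$

The next proposition shows that this makes sense. The last term is left out for $k=0$ because $u_0$ is only $C^2$.

**Proposition 4.6.** *There is a constant $C_0=C_0(n)\ge1$ such that, with $\delta=C_0\varepsilon$, each $h_k$ is a $C^2$ diffeomorphism of $\mathbb R^n$ and*

$$|D^m(h_k-I)|\le\delta\,r_k^{1-m}\quad\text{on }\mathbb R^n,\text{ for }m=0,1,2,\tag{4.7}$$

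$$h_k=\sigma_k\quad\text{on }\Sigma_k.\tag{4.8}$$

*Proof.* Once $C_0$ is fixed, we take $\varepsilon$ so small that $\delta\le10^{-2}$. Then (4.7) implies that

$$(1-\delta)|x-y|\le|h_k(x)-h_k(y)|\le(1+\delta)|x-y|,\tag{4.9}$$

and $h_k$ is a diffeomorphism of $\mathbb R^n$ by the contraction principle and the inverse function theorem.

For $k=0$, (4.7) is (4.4). Let $k\ge1$ and assume (4.7) for $k-1$. We use this assumption only with $1/2$ in place of $\delta$, so the constants that follow do not depend on $C_0$. We get

$$|D(h_{k-1}^{-1})|\le2,\qquad|D^2(h_{k-1}^{-1})|\le Cr_k^{-1},\qquad|D^m(h_{k-1}-\sigma_{k-1})|\le Cr_k^{1-m}\quad(m\le2),$$

where the last bound also uses (3.5). By (4.4), the field $v=u_k-(Du_k)^{\ast}(h_{k-1}-\sigma_{k-1})$ satisfies $|D^mv|\le C\varepsilon r_k^{1-m}$ for $m\le2$. By the chain rule, so does $h_k-I=v\circ h_{k-1}^{-1}$. This proves (4.7) if $C_0$ is large enough.

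Now set $\Sigma_{-1}=\Sigma_0$, so that (4.8) holds for $k=-1$. Let $k\ge0$ and assume (4.8) for $k-1$. Then every $y\in\Sigma_k$ can be written as

$$y=\sigma_{k-1}(x)=h_{k-1}(x),\qquad\text{with }x\in\Sigma_{k-1}\text{ and }|x-y|\le r_k/10.\tag{4.10}$$

Thus $\chi_k(x)=1$, and the last term of (4.5), when present, vanishes at $x$. Hence $h_k(y)=y+u_k(x)=\sigma_k(y)$. $\square$

Set $g_0=I$ and $g_{k+1}=h_k\circ g_k$. This is the recursion (1.12), with $z_k=g_k(z)$. By (4.8), $g_k=f_k$ on $\Sigma_0$. By (4.7), the $g_k$ converge uniformly to a continuous mapping $g$, and

$$|g_k-I|\le2\delta,\qquad|g-g_k|\le2\delta r_k\quad\text{on }\mathbb R^n.\tag{4.11}$$

This gives (1.3) and the first half of (2.11).

To prove (1.4), let $t=|z-z'|\in(0,1]$, and let $k\ge0$ be the least integer with $5^{-k}\le t$. Then $r_k\le2^{-k}t\le(1-\delta)^kt$, so (4.9) and (4.11) yield

$$(1-4\delta)(1-\delta)^k\,t\le|g(z)-g(z')|\le(1+4\delta)(1+\delta)^k\,t.$$

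Since $k\le1+\log(1/t)$, (1.4) follows.

If $|z-z'|>1$, then $|g(z)-g(z')|\ge1-4\delta$. So $g$ is injective, with a continuous inverse. It is also surjective: given $y$, the points $g_k^{-1}(y)$ are bounded, and $g$ maps any of their limit points to $y$ by (4.11).

## 5. Flatness and position of the image

The flatness of $\Sigma_k=g_k(\Sigma_0)$ follows from (4.7) alone.

**Lemma 5.1.** *Each $y\in\Sigma_k$ lies on a plane $T$ such that*

$$d_{y,t}(\Sigma_k,T)\le\delta\,t/r_k\quad\text{for }0<t\le20r_k.\tag{5.2}$$

*Proof.* For $k=0$, take the tangent plane and use (2.1) and Taylor's formula.

Suppose that $T$ works for $y\in\Sigma_k$. Let $\Lambda(p)=h_k(y)+Dh_k(y)(p-y)$. We show that $\Lambda(T)$ works for $y'=h_k(y)\in\Sigma_{k+1}$. Let $0<t\le20r_{k+1}$. Both $h_k$ and $\Lambda$ are $2$-bi-Lipschitz, and $|h_k-\Lambda|\le2\delta t^2/r_k$ on $B(y,2t)$ by (4.7).

A point of $\Sigma_{k+1}\cap B(y',t)$ is of the form $h_k(p)$ with $p\in\Sigma_k\cap B(y,2t)$, and

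$$\operatorname{dist}(h_k(p),\Lambda(T))\le|h_k(p)-\Lambda(p)|+2\operatorname{dist}(p,T)\le(2+8)\,\delta t^2/r_k=\delta t^2/r_{k+1}.$$

Likewise, a point of $\Lambda(T)\cap B(y',t)$ is of the form $\Lambda(p)$ with $p\in T\cap B(y,2t)$. Its distance to $\Sigma_{k+1}$ is at most $|\Lambda(p)-h_k(p)|+2\operatorname{dist}(p,\Sigma_k)\le\delta t^2/r_{k+1}$. $\square$

We deduce (1.7) for $0<r\le1$. Write $x=g(z)$ with $z\in\Sigma_0$, choose $k$ with $r_k\le r<10r_k$, and let $T$ be the plane attached to $y=g_k(z)$. By (4.11), $|x-y|\le2\delta r_k$, and each of $\Sigma$ and $\Sigma_k$ lies within $2\delta r_k$ of the other. So (5.2), with $t=20r_k$, shows that the translate of $T$ through $x$ satisfies (1.7).

**Lemma 5.3.** *For $k\ge0$ and $j\in J_k$, we have $d_{x_{j,k},11r_k}(\Sigma_k,P_{j,k})\le C\varepsilon$.*

*Proof.* Let $y\in\Sigma_k\cap11B_{j,k}$, and let $x\in12B_{j,k}$ be as in (4.10). By (3.7),

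$$\operatorname{dist}(y,P_{j,k})\le|e_{j,k}(x)|\le C\varepsilon r_k.\tag{5.4}$$

For the other half, assume first that $\Sigma_k$ meets $B_{j,k}$, say at $y$, and let $T$ be as in Lemma 5.1. By (5.2) and (5.4), $T\cap B(y,r_k)$ lies within $C\varepsilon r_k$ of $P_{j,k}$. By Lemma 3.3, $\rho_{y,r_k}(T,P_{j,k})\le C\varepsilon$. So each $p\in P_{j,k}\cap11B_{j,k}$ is within $C\varepsilon r_k$ of $\pi_T(p)\in T\cap B(y,12r_k)$, and hence of $\Sigma_k$, by (5.2). This proves the lemma for $(j,k)$, with a fixed constant.

It remains to check, by induction on $k$, that $\Sigma_k$ meets every $B_{j,k}$. For $k=0$ this follows from (2.2). Suppose it holds for $k$. Given $j\in J_{k+1}$, choose $i$ with $x_{j,k+1}\in2B_{i,k}$. By (2.5), $x_{j,k+1}$ is within $C\varepsilon r_k$ of $P_{i,k}\cap3B_{i,k}$. By the lemma for $(i,k)$ and (4.7), it is then within $C\varepsilon r_k<r_{k+1}$ of $\Sigma_{k+1}=h_k(\Sigma_k)$. $\square$

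Lemma 5.3 and (4.11) give the second half of (2.11). In particular $\operatorname{dist}(x_{j,k},\Sigma)\le C\varepsilon r_k$. Since $\Sigma$ is closed, $E_\infty\subset\Sigma$.

Next we check that

$$h_k(y)=y\quad\text{if }\operatorname{dist}(y,\Sigma_k)\ge\tfrac32r_k.\tag{5.5}$$

Indeed, if $h_k(y)\ne y$, then $x=h_{k-1}^{-1}(y)$ lies in the support of some $\varphi_{j,k}$. By (4.3) and (3.7), $\sigma_{k-1}(x)$ is within $C\varepsilon r_k$ of $P_{j,k}\cap11B_{j,k}$, and hence of $\Sigma_k$, by Lemma 5.3. Also $|y-\sigma_{k-1}(x)|\le(1+10\delta)r_k$ by (4.3) and (4.7). So $\operatorname{dist}(y,\Sigma_k)<\frac32r_k$.

Every $\Sigma_k$ lies within $2\delta$ of $\Sigma_0$, so (5.5) implies (2.10). Theorem 2.9 is proved. $\square$

## 6. Distortion of $Dh_k$ and Lipschitz properties of $g$

For an invertible linear mapping $L$, set $\Delta(L)=\sup_{|v|=1}\big|\log|Lv|\big|$. Then $\Delta(LL')\le\Delta(L)+\Delta(L')$, and

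$$|\Delta(L)-\Delta(L')|\le2|L-L'|\quad\text{if }|L-I|\le\tfrac12\text{ and }|L'-I|\le\tfrac12.\tag{6.1}$$

We only need to compute along trajectories that start on $\Sigma_0$.

**Lemma 6.2.** *For $w\in\Sigma_0$,*

$$\sum_{k\ge0}\Delta\big(Dh_k(g_k(w))\big)\le C\varepsilon+C\sum_{k\ge1}\eta_k(f_k(w))^2.$$

*Proof.* Recall that $g_k(w)=f_k(w)$. Put $H_k=Dh_k(f_k(w))$, $a_0=\varepsilon$, and $a_k=\eta_k(f_k(w))$ for $k\ge1$. Fix $k\ge1$. The points $x=f_{k-1}(w)$ and $y=f_k(w)$ satisfy (4.10). Set

$$A=Du_k(x),\qquad S=D\sigma_{k-1}(x).$$

By (4.2) and (4.3), $A=-\sum_jQ_{j,k}A_j$, where $A_j=D(\varphi_{j,k}e_{j,k})(x)$ and the sum runs over the at most $C$ indices with $y\in10B_{j,k}$. For these indices, (3.8) gives $|A_j|+|De_{j,k}(x)|\le Ca_k$. Moreover $Q_{j,k}S=Q_{j,k}De_{j,k}(x)$, because $Q_{j,k}D\pi_{j,k}=0$. Since $Q_{j,k}$ is symmetric,

$$|A|\le Ca_k,\qquad|A^{\ast}S|=\Big|\sum_jA_j^{\ast}\,Q_{j,k}\,De_{j,k}(x)\Big|\le Ca_k^2.\tag{6.3}$$

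Now differentiate (4.5) at $x$. The term containing $D^2u_k$ drops out, because $h_{k-1}(x)=\sigma_{k-1}(x)$. We get

$$H_kH_{k-1}=H_{k-1}+A-A^{\ast}(H_{k-1}-S).\tag{6.4}$$

A first consequence is that $|H_k-I|\le Ca_k$. This holds for every $k\ge1$, and for $k=0$ by (4.7). Next, rewrite (6.4) as

$$H_k=I+(A-A^{\ast})+A\,(H_{k-1}^{-1}-I)+A^{\ast}S\,H_{k-1}^{-1}.\tag{6.5}$$

By (6.3), the last two terms have norms at most $Ca_ka_{k-1}$ and $Ca_k^2$. The matrix $W=A-A^{\ast}$ is skew-symmetric, so $|v+Wv|^2=1+|Wv|^2$ for every unit vector $v$. Therefore $\big||H_kv|-1\big|\le C(a_k^2+a_{k-1}^2)$. As $|H_kv|\ge1/2$, it follows that $\Delta(H_k)\le C(a_k^2+a_{k-1}^2)$. We sum over $k\ge1$ and add $\Delta(H_0)\le2\delta$. $\square$

**Proof of Theorem 2.13.** Let $z\in\mathbb R^n$ and $N\ge1$, and write $z_k=g_k(z)$. We claim that

$$\Delta(Dg_N(z))\le C(M+\varepsilon).\tag{6.6}$$

This is clear if $Dh_k(z_k)=I$ for all $k<N$. Otherwise, let $l<N$ be the last index with $Dh_l(z_l)\ne I$. By (5.5), there is a point $w\in\Sigma_0$ with $|z_l-g_l(w)|\le2r_l$. Going backwards with (4.9), we find that

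$$|z_k-g_k(w)|\le2^{l-k}\cdot2r_l=2\cdot5^{k-l}\,r_k\quad\text{for }0\le k\le l.$$

The bound on $D^2h_k$ in (4.7) then gives $|Dh_k(z_k)-Dh_k(g_k(w))|\le2\delta\,5^{k-l}$. By the chain rule, (6.1) and Lemma 6.2,

$$\Delta(Dg_N(z))\le\sum_{k=0}^l\Big[\Delta\big(Dh_k(g_k(w))\big)+4\delta\,5^{k-l}\Big]\le C(M+\varepsilon),$$

which is (6.6).

Since $g_N$ is a diffeomorphism of $\mathbb R^n$, (6.6) shows that $g_N$ and $g_N^{-1}$ are $e^{C(M+\varepsilon)}$-Lipschitz. Letting $N\to\infty$ gives (1.10). $\square$

## 7. Flat sets and sets with holes

We now deduce the theorems of Section 1. In all cases we take $\Sigma_0=P(0,10)$, with $P_x=\Sigma_0$ and $F_x=0$. We set $E_0=E\cap\overline B(0,2)$, and let $\{x_{j,k}\}$, $j\in J_k$, be a maximal subset of $E_0$ with mutual distances at least $r_k$. Then $E_0\subset\bigcup_jB_{j,k}$ for each $k$, and $E_\infty=E_0$.

It will be enough to choose planes $P_{j,k}$ that pass within $C\varepsilon r_k$ of $x_{j,k}$ and satisfy (2.3)–(2.5) with $C\varepsilon$ in place of $\varepsilon$. The first half of (2.2) then follows from (2.4), so we have a CCBP with constant $C\varepsilon$.

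To apply Theorem 2.13, we attach to each $z\in\Sigma_0$ a point $\bar z\in E_0$ nearest to $g(z)$. If $f_k(z)\in10B_{j,k}\cap11B_{i,k-1}$, then (2.11) gives $|\bar z-g(z)|\le|x_{j,k}-g(z)|\le11r_k$, and hence

$$|\bar z-x_{j,k}|\le22r_k,\qquad|\bar z-x_{i,k-1}|\le22r_{k-1}.\tag{7.1}$$

So to bound $\eta_k(f_k(z))$, it suffices to bound $\rho_{\bar z,r_k}(P_{j,k},P_{i,k-1})$ when (7.1) holds. For $k\le4$ we simply use $\eta_k\le C\varepsilon$.

**Proof of Theorems 1.5 and 1.11.** Set $s_k=\min(1,r_{k-4})$ and $P_{j,k}=P(x_{j,k},s_k)$. Conditions (2.3)–(2.5) follow from (1.6). For (2.4) we pass through $P(0,1)$, and for (2.5) through $P(x_{j,k+1},s_k)$. Theorem 2.9 then gives Theorem 1.5. Indeed, for $r>1$, (1.7) holds with a plane parallel to $\Sigma_0$, by (1.3).

Now let $k\ge5$ and assume (7.1). Then $x_{j,k}\in B(\bar z,s_k/100)$ and $x_{i,k-1}\in B(\bar z,s_{k-1}/100)$. Passing from $P_{j,k}$ to $P_{i,k-1}$ through $P(\bar z,s_k)$ and $P(\bar z,s_{k-1})$, we get

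$$\eta_k(f_k(z))\le C\big(\alpha_{k-4}(\bar z)+\alpha_{k-5}(\bar z)\big).$$

Theorem 2.13 now gives Theorem 1.11. $\square$

**Proof of Theorem 1.2.** Let $x,x'\in E_0$, and suppose that $B(x,2r)\subset B(x',r')$ with $r'\le10$. Each point of $P(x,r)\cap B(x,r)$ is within $\varepsilon r$ of $E\cap B(x',r')$, which lies within $\varepsilon r'$ of $P(x',r')$. By Lemma 3.3,

$$\rho_{x,r}(P(x,r),P(x',r'))\le C\varepsilon\,r'/r.\tag{7.2}$$

Take any planes $P_{j,k}$ such that

$$\rho_{x_{j,k},r_k}\big(P_{j,k},P(x_{j,k},r_k)\big)\le C\varepsilon,\tag{7.3}$$

and put $R_k=\min(10,200r_k)$. Since $\operatorname{diam}E_0\le4$, (7.2) shows that both planes in (2.3), and both planes in (2.5), are $C\varepsilon$-close to $P(x_{i,k},R_k)$. It also gives (2.4), with $(x',r')=(0,10)$. So Theorem 2.9 applies, and $E_0\subset\Sigma$.

Conversely, let $w\in\Sigma\cap B(0,1)$, and suppose that $t=\operatorname{dist}(w,E)>0$. Since $0\in E$, we have $t<1$, and the distance is attained on $E_0$. Choose $k\ge0$ with $r_{k+1}<t\le r_k$, and then $j$ with $w\in2B_{j,k}$. By (2.11), $w$ is within $C\varepsilon r_k$ of $P_{j,k}$, hence of $P(x_{j,k},R_k)$, and hence of $E$. This contradicts $t>r_{k+1}$. $\square$

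**Proof of Theorem 1.9.** We first show that

$$H^d(E\cap B(x,r))\ge C^{-1}r^d\quad\text{for }x\in E\cap B(0,4)\text{ and }0<r\le1/2.\tag{7.4}$$

Theorem 1.2 applies to $E'=(E-x)/r$ and gives a mapping $g'$ and a plane $P'\ni0$. For $p\in P'\cap B(0,1/2)$, the mapping $z\mapsto p+z-\pi_{P'}(g'(z))$ sends $P'\cap\overline B(0,3/4)$ to itself, by (1.3). By Brouwer's theorem it has a fixed point $z$. Then $p=\pi_{P'}(g'(z))$ and $g'(z)\in E'\cap B(0,1)$. So the projection of $E'\cap B(0,1)$ contains $P'\cap B(0,1/2)$, and (7.4) follows.

Set $b=\min(b_q,b_\infty)$. By (1.8),

$$b(x,r,P)\le(r'/r)^{d+1}\,b(x',r',P)\quad\text{if }B(x,r)\subset B(x',r').\tag{7.5}$$

We claim that for $x\in E_0$, $0<r\le1$, and any two planes $P$ and $P'$,

$$\rho_{x,r}(P,P')\le C\,b(x,r,P)+C\,b(x,r,P').\tag{7.6}$$

Let $v_1,\dots,v_d$ be an orthonormal basis of the direction of $P(x,r)$, and put $p_0=x$ and $p_l=x+\frac r2v_l$. Fix $c=c(d)\in(0,\frac1{10})$ so small that any points $y_l\in B(p_l,cr)$, $0\le l\le d$, span a plane $T$, and every point of $T\cap B(x,r)$ is an affine combination of the $y_l$ with coefficients bounded by $C$.

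Each $p_l$ is within $\varepsilon r$ of $E$, so $H^d(E\cap B(p_l,cr))\ge C^{-1}r^d$ by (7.4). On the other hand, for $\lambda\ge1$, the set of $y\in E\cap B(x,r)$ with $\operatorname{dist}(y,P)>\lambda r\,b(x,r,P)$ has measure at most $r^d/\lambda$. This is Chebyshev's inequality if $b=b_q$ with $q<\infty$, and the set is empty if $b=b_\infty$. The same holds for $P'$. We can thus choose $y_l\in E\cap B(p_l,cr)$ with

$$\operatorname{dist}(y_l,P)\le Cr\,b(x,r,P),\qquad\operatorname{dist}(y_l,P')\le Cr\,b(x,r,P').$$

Since $I-\pi_P$ and $I-\pi_{P'}$ are affine, these bounds extend to $T\cap B(x,r)$. Lemma 3.3, applied to $(T,P)$ and $(T,P')$, gives (7.6).

Now take $P_{j,0}=P(x_{j,0},1)$, and for $k\ge1$ choose $P_{j,k}$ so that

$$b(x_{j,k},100r_k,P_{j,k})\le\inf_Pb(x_{j,k},100r_k,P)+\varepsilon r_k.\tag{7.7}$$

The right-hand side is at most $2\varepsilon$, as one sees by testing with $P(x_{j,k},100r_k)$. So (7.5) and (7.6) give (7.3), and these planes can be used in the proof of Theorem 1.2.

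Finally, let $k\ge5$ and assume (7.1). Each of the balls $100B_{j,k}$ and $100B_{i,k-1}$ contains $B(\bar z,r_k)$ and is contained in $B(\bar z,r_{k-4})$. By (7.5) and (7.7),

$$b(\bar z,r_k,P_{j,k})+b(\bar z,r_k,P_{i,k-1})\le C\beta_q(\bar z,r_{k-4})+C\varepsilon r_k.$$

By (7.6), $\eta_k(f_k(z))$ satisfies the same bound. Hence $\sum_{k\ge1}\eta_k(f_k(z))^2\le C(M+\varepsilon^2)$ on $\Sigma_0$, and Theorem 2.13 gives (1.10). $\square$
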